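# A Short Proof of the Star-Force Bound for Crossing Numbers of Cartesian Products with Paths

Claude

*Autonomous unpublished manuscript*

**Abstract.** Asiri, Burdett, Chimani, Haythorpe, Newcombe and Wagner showed that a lower bound on the crossing number of $G\,\Box\,P_n$, valid for all large $n$, can be certified by one base case and a few constrained crossing minimizations on a single small product. Their main theorem, the star-force bound, was proved by following missing crossings along the whole path. We give a shorter proof of the same statement. One extremal choice in a sequence of partial sums locates a subdrawing that contradicts the definition of a force. The same choice yields a more general criterion, in which any number of crossings may hide in nearby parts of the drawing.

## 1 Introduction

We begin with notation. Graphs are finite and simple, and $P_n$ has $n$ edges. The Cartesian product $G\,\Box\,P_n$ consists of disjoint copies $G^0,\dots,G^n$ of $G$ and matchings $H^0,\dots,H^{n-1}$, where $H^i$ joins each vertex of $G^i$ to its counterpart in $G^{i+1}$.

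The *crossing number* $\operatorname{cr}(G)$ is the least number of crossings in a drawing of $G$ in the plane. A drawing is *good* if no edge crosses itself or an adjacent edge, two edges cross at most once, and no three edges cross at one point. We use the standard facts that some good drawing attains $\operatorname{cr}(G)$, and that a graph containing a subdivision of $G$ has crossing number at least $\operatorname{cr}(G)$.

For a long time, the numbers $\operatorname{cr}(G\,\Box\,P_n)$ were mostly found a few graphs at a time. Klešč settled the connected graphs $G$ on four and five vertices [5, 6], and Bokal settled the stars [2]. The survey of Clancy et al. [3] records many further cases. Asiri et al. [1] then gave a method that can be tried on any $G$. It groups crossings into *bands*, and derives a bound $\operatorname{cr}(G\,\Box\,P_n)\ge an-b$ from quantities called *forces*, which are computed on one short product $G\,\Box\,P_d$. Its main theorem is the star-force bound, stated below as Theorem 2.

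The proof in [1] first restricts the drawings under consideration and compares them with their short subdrawings. We keep these two elementary steps, and prove them where they occur. The original argument continues with:

- a four-part lemma on the consequences of a missing crossing;
- an induction that bounds every run of bands and tracks its equality case;
- a correction term for the last band;
- a separate analysis of drawings that miss the target by exactly one crossing.

We replace all four by a single choice. We subtract from each part of the drawing the number of crossings it ought to have, and look at the point where the partial sums turn negative for good. At that point, the side constraints in the definition of the forces hold automatically.

This device is classical. It underlies the combinatorial lemma in Riesz's proof of the maximal ergodic theorem [7] (see also [4]). Closest to our use of it, Yang, Chen and Yang [8] bound the crossing numbers of cyclically symmetric graphs by showing that each piece starts a run of pieces with enough crossings on average. Our contribution is to see that this device gives the star-force bound directly, including its conditions at the two ends of the path. We know of no earlier proof other than that of [1], whose arXiv version we follow.

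In Section 2 we define bands and forces. In Section 3 we prove the star-force bound and then extend it. In Section 4 we explain how these theorems relate to the calculations in [1], and we conclude in Section 5.

## 2 Crossing bands and forces

The notions in this section are due to Asiri et al. [1], although our notation differs. Fix a graph $G$ and integers $a,b,d,m,\ell$ with
$$a\ge1,\qquad 0<m<d,\qquad 0\le \ell\le d-m+1,$$
and put $\ell'=\max(\ell,1)$.

**Definition 1.** A good drawing of $G\,\Box\,P_n$ is *$a$-restricted* if, for every $i$, at most $a-1$ of its crossings involve an edge of $G^i$.

**Bands.** Give the edges of $G^i$ *height* $i$, and the edges of $H^i$ height $i+\frac12$. A crossing lies in *band* $i$ if the mean height of its two edges is in $[i-\frac12,\,i+\frac12)$. Bands $0,\dots,n$ therefore partition the crossings of any drawing of $G\,\Box\,P_n$.

These are the bands of [1]. There, band $i$ is given as a list: the unordered pairs of edges from $G^j\times G^k$ or $G^j\times H^k$ with $j+k\in\{2i-1,2i\}$, and those from $H^j\times H^k$ with $j+k\in\{2i-2,2i-1\}$. These are exactly the pairs whose heights have their sum in $[2i-1,2i+1)$.

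For a drawing $D$, we write $D[p,q]$ for the number of its crossings in bands $p,\dots,q$, and $D[p]$ for $D[p,p]$.

**Windows.** Let $D$ be an $a$-restricted drawing of $G\,\Box\,P_n$, where $n\ge d$, and let $N=n-d+1$. For $1\le j\le N$, the *window* $W_j$ is the subdrawing induced by the copies $G^{j-1},\dots,G^{j-1+d}$, regarded as a drawing of $G\,\Box\,P_d$. Each crossing of $W_j$ is a crossing of $D$, and passing from $W_j$ to $D$ raises all heights by $j-1$. Hence $W_j$ is $a$-restricted, and
$$W_j[p,q]\le D[p+j-1,\;q+j-1]\qquad(0\le p\le q\le d).\tag{1}$$

**Forces.** Each row of the following table specifies an objective and some capacity constraints. The *force* is the minimum of the objective over all $a$-restricted drawings $W$ of $G\,\Box\,P_d$. The *plus-force* is the minimum over those that also meet the capacities. A minimum over the empty set is $+\infty$.

| | objective | capacities | force | plus-force |
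|---|---|---|---|---|
| front | $W[0,m-1]$ | $W[m,m+r-1]\le ra$ for $1\le r\le\ell$ | $F$ | $F^+$ |
| middle | $W[m]$ | $W[m+1]\le a$ | $M$ | $M^+$ |
| end | $W[m+1,d]$ | $W[m]\le a-1$ | $E$ | $E^+$ |

The *star-forces* are
$$F^*=\min\{F^+,\,F+1\},\qquad M^*=\min\{M^+,\,M+1\},\qquad E^*=\min\{E^+-1,\,E\}.$$

Each force and plus-force minimizes the number of crossings in one set of edge pairs, subject to upper bounds on the numbers in other sets. In [1], this is called the *binary-weighted capacity-constrained crossing number problem* (BCCNP).

## 3 Using partial sums to obtain the lower bound

We can now state and prove the main theorem of [1].

**Theorem 2 (Asiri et al.).** *Suppose that*
$$\operatorname{cr}(G\,\Box\,P_{d+\ell'-2})\ge a(d+\ell'-2)-b,\qquad F^*+E^*\ge a(d-1)-b,\qquad M^*\ge a.$$
*Then $\operatorname{cr}(G\,\Box\,P_n)\ge an-b$ for every $n\ge d+\ell'-1$.*

**Proof.** Let $n\ge d+\ell'-1$ be the least counterexample, and let $D$ be a good drawing of $G\,\Box\,P_n$ with fewer than $an-b$ crossings. Erasing the edges of any one copy of $G$ leaves a graph that contains a subdivision of $G\,\Box\,P_{n-1}$. By minimality or the base case, at least $a(n-1)-b$ crossings remain. So $D$ is $a$-restricted. Let $W_1,\dots,W_N$ be its windows, and note that $N=n-d+1\ge\ell'$.

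Since windows exist, the forces and star-forces are finite. Define the integers
$$z_0=D[0,m-1]-F^*,\qquad z_i=D[m+i-1]-a\quad(1\le i\le N),\qquad z_{N+1}=D[m+N,n]-E^*.$$
Their sum is negative, because $F^*+Na+E^*\ge an-b$. Applying (1) to $W_1$, $W_i$ and $W_N$ respectively gives
$$z_0\ge F-F^*\ge-1,\qquad z_i\ge M-a\ge M^*-1-a\ge-1,\qquad z_{N+1}\ge E-E^*\ge0.$$

Choose the largest $j\in\{0,\dots,N+1\}$ with $z_0+\dots+z_{j-1}\ge0$, the empty sum being $0$. Then $z_j+\dots+z_k<0$ whenever $j\le k\le N+1$. It follows that $j\le N$, and that
$$z_j=-1,\qquad z_{j+1}+\dots+z_k\le0\quad\text{for } j<k\le N+1.\tag{2}$$
By (1) and (2), one window now meets the capacities of a plus-force.

- If $j=0$, then $W_1[m,m+r-1]\le ra+z_1+\dots+z_r\le ra$ for $1\le r\le\ell$. Hence $F^*+z_0\ge W_1[0,m-1]\ge F^+\ge F^*$, so $z_0\ge0$.
- If $0<j<N$, then $W_j[m+1]\le a+z_{j+1}\le a$. Hence $a+z_j\ge W_j[m]\ge M^+\ge M^*\ge a$, so $z_j\ge0$.
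- If $j=N$, then $W_N[m]\le a+z_N=a-1$. Hence $E^*+z_{N+1}\ge W_N[m+1,d]\ge E^+\ge E^*+1$, so $z_{N+1}\ge1$.

Each conclusion contradicts (2). ∎

### 3.1 Hiding several crossings

Star-forces allow a band to be one crossing short, provided that this crossing hides nearby. In their conclusions, Asiri et al. point out that a stronger theorem would be needed when several crossings hide at once. The extremal choice above supplies one, in the spirit of the criterion in [8]. A band may now be short by any amount, provided that the shortfall is made up within a run of $k$ bands. This subsection is not needed for Theorem 2.

**Theorem 3.** *Let $\alpha\ge0$, $\beta$ and $k$ be integers with $\alpha+\beta\ge a(d-1)-b$ and $1\le k\le\min\{d-m+1,\,m+2\}$. Suppose that $\operatorname{cr}(G\,\Box\,P_{d+\ell'-2})\ge a(d+\ell'-2)-b$, and that every $a$-restricted drawing $W$ of $G\,\Box\,P_d$ satisfies the following:*

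*(a) $W[0,m+r-1]\ge\alpha+ra$ for some $r\in\{0,\dots,\ell\}$;*

*(b) $W[m,m+r-1]\ge ra$ for some $r\in\{1,\dots,k\}$;*

*(c) for each $s\in\{0,\dots,k-1\}$, with $p=m+1-s$, either $W[p,d]\ge\beta+sa$, or $W[p,p+r-1]\ge ra$ for some $r\in\{1,\dots,s\}$.*

*Then $\operatorname{cr}(G\,\Box\,P_n)\ge an-b$ for every $n\ge d+\ell'-1$.*

**Proof.** Take $n$, $D$ and $W_1,\dots,W_N$ as in the first paragraph of the previous proof. Choose the largest $t\in\{0,\dots,N\}$ with
$$D[0,m+t-1]\ge\alpha+ta.$$
Such a $t$ exists by (1) and condition (a) for $W_1$, since $\ell\le N$. Put $s=N-t$. By maximality,
$$D[m+t,\;m+t+r-1]<ra\qquad(1\le r\le s).\tag{3}$$

If $s\ge k$, then (1) and (3) show that $W_{t+1}$ violates (b). So $s<k$. Band $p=m+1-s$ of $W_N$ corresponds to band $m+t$ of $D$, so (3) rules out the second alternative of (c) for $W_N$. Therefore $D[m+t,n]\ge\beta+sa$. In total, $D$ has at least $\alpha+\beta+Na\ge an-b$ crossings, a contradiction. ∎

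Taking $k=1$, $\ell=0$, $\alpha=F$ and $\beta=E$ gives the more basic criterion of [1]. (If there is no $a$-restricted drawing of $G\,\Box\,P_d$, conditions (a)–(c) are vacuous, and any large $\alpha,\beta$ will do.)

**Corollary 4 (Asiri et al.).** *If $\operatorname{cr}(G\,\Box\,P_{d-1})\ge a(d-1)-b$, $F+E\ge a(d-1)-b$ and $M\ge a$, then $\operatorname{cr}(G\,\Box\,P_n)\ge an-b$ for every $n\ge d$.*

## 4 Base cases, upper bounds, and calculations

To determine $\operatorname{cr}(G\,\Box\,P_n)$ for a particular $G$, one also needs the base case, the values of the forces, and drawings that attain the bound. Asiri et al. supply these for 128 of the 133 connected graphs on five or six vertices, using computer-generated certificates for the first two. The hypotheses of Theorem 2 and Corollary 4 are identical to theirs, so those certificates and drawings apply unchanged. We have neither repeated nor shortened that computation, and none of our proofs depends on it.

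The conditions of Theorem 3 can be tested with the same kind of solver. Conditions (a), (b) and the $k$ cases of (c) each assert that at least one of several inequalities holds. To test such an assertion, minimize the left side of one inequality, subject to capacities saying that all the others fail. This requires $k+2$ instances of BCCNP on $G\,\Box\,P_d$.

## 5 Conclusions

The star-force bound needs the capacity constraints in only one window of a hypothetical counterexample, and the partial sums identify that window. This removes the need to follow missing crossings along the path. It also removes the restriction to a single hidden crossing. We have not run the tests of Theorem 3, and it remains to be seen whether they succeed on the five six-vertex graphs for which the method of [1] gave no result.
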